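\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{An elementary proof of the Ihringer--Mattheus bound for Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof, by linear algebra alone, that the explicit graphs of
  Ihringer and Mattheus witness
  \[
    R(s,t)\geq t^{(1-o(1))\lceil\log s\rceil/\log(\lceil\log s\rceil+1)}
  \]
  as $t\to\infty$, with an error term that is uniform over $3\leq s\leq t$.
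  The original proof controls cliques by Laurent expansions on algebraic curves
  and B\'ezout's theorem on a Segre variety. We obtain the same clique bound
  from one induction on monomials and a dimension count.
\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{Ramsey} says that no large graph can avoid both large
cliques and large independent sets. Its quantitative form concerns the
\textit{Ramsey number} $R(s,t)$, the least order that forces a graph to have
$s$ pairwise adjacent or $t$ pairwise nonadjacent vertices. A lower bound on
$R(s,t)$ thus amounts to a large graph $G$ with $\omega(G)<s$ and $\alpha(G)<t$.
All logarithms below are to base $2$ unless another base is shown.

Erd\H{o}s and Szekeres \cite{ES} proved $R(s,t)\leq\binom{s+t-2}{t-1}$, and
Erd\H{o}s \cite{Erdos} showed with random graphs that $R(s,s)$ is indeed
exponential in $s$. Graphs that one can write down do much worse. For
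\textit{direct} constructions, those given by a short algebraic or geometric
rule, the long-standing record in the diagonal case was the following.

\begin{Theorem}[Frankl--Wilson \cite{FW}]\label{thm:FW}
  A direct construction gives $R(s,s)\geq s^{(1/4-o(1))\log s/\log\log s}$
  for $s\to\infty$.
\end{Theorem}

Two-source extractors lead to far larger graphs, see Li \cite{Li}, at the price
of a much longer description.

\medskip

When $s$ is fixed, Brada\v{c} \cite{Bradac} has shown that $R(s,t)=t^{s-1+o(1)}$,
again using randomness. Explicit graphs for small $s$ were found by
Alon \cite{Alon} and by Kostochka, Pudl\'ak and R\"odl \cite{KPR}, and for
general $s$ by Alon and Pudl\'ak.

\begin{Theorem}[Alon--Pudl\'ak \cite{AP}]\label{thm:AP}
  With $s$ fixed and $t\to\infty$, explicit graphs give
  $R(s,t)\geq t^{\Omega(\sqrt{\log s/\log\log s})}$.
\end{Theorem}

Ihringer and Mattheus recently strengthened both theorems with a single family
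of graphs. Their result is the subject of this note.

\begin{Theorem}[Ihringer--Mattheus \cite{IM}]\label{thm:main}
  For $3\leq s\leq t$, a direct explicit construction gives
  \[
    R(s,t)\geq t^{(1-o(1))\lceil\log s\rceil/\log(\lceil\log s\rceil+1)},
  \]
  where the term $o(1)$ depends only on $t$ and tends to $0$ as $t\to\infty$.
\end{Theorem}

Verbeken \cite{Verbeken} has since raised the exponent to
$(1/2-o(1))s/\log s$ when $s\to\infty$ and $s^2(\log s)^2=o(\log t)$.
His arguments use dimension and degree estimates for varieties, and they do not
reach the diagonal. The only earlier proof of Theorem \ref{thm:main} in its
whole range that we know is the one in \cite{IM}.

\medskip

The difficulty in that proof lies in the clique number. A clique is split into
layers, each contained in the solution set of a system of bilinear equations.
Ihringer and Mattheus show that this set contains no curve, by expanding the
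coordinates at a place of the curve. They then count its points with B\'ezout's
theorem and the degree of a Segre variety.

We keep their graph and their layers, and replace these two steps by
interpolation. We show that every function on the $r$th layer is a form of
degree $r-1$ in $d-r$ fixed functions, where $d$ is the dimension of the
underlying vector space. The layer therefore has at most $\binom{d-2}{r-1}$
elements, exactly the bound of \cite{IM}. The new step is
Lemma \ref{lem:grow}. Beyond linear algebra and basic facts on finite fields,
including the normal basis theorem, nothing is assumed.

The approach was suggested by the theory of hyperplane arrangements, where the
equations of a layer describe the critical points of a product of powers of
linear forms. Over $\mathbb{C}$, Varchenko \cite{Var11,Var14} studied the
algebra of functions on such a critical set under a similar condition on subset
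sums, and the interpolation by reciprocals of linear forms in
Proposition \ref{prop:count} has a counterpart in his work. Betti, Borovik and
Telen \cite{BBT} proved a related degree bound by commutative algebra. Sorting
products of reciprocals by the span of their denominators is an idea of Brion
and Vergne \cite{BV} and Terao \cite{Terao}. We use no result from these papers.

\paragraph*{AI Declaration}

The argument and the text of this note were produced by an AI system.

\section{The construction}

Fix integers $d\geq3$ and $h\geq1$, and let $q=2^h$. The trace of
$z\in\Ff_{q^d}$ over $\Ff_q$ is $\Tr(z)=\sum_{i=0}^{d-1}z^{q^i}$. We represent
the points of $\PG(d-1,q)$ as the sets $\gen{x}=\Ff_qx$ with
$x\in\Ff_{q^d}^*$, and list them in any order $\prec$.

Take a normal basis $\beta,\beta^q,\ldots,\beta^{q^{d-1}}$ of $\Ff_{q^d}$ over
$\Ff_q$ and set $a=\beta+\beta^q$. Then $\Tr(a)=2\Tr(\beta)=0$.

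\begin{Definition}[\cite{IM}]
  Join two points $\gen{x}\prec\gen{y}$ of $\PG(d-1,q)$ exactly when
  $\Tr(ax/y)=0$. Call the resulting graph $G_{d,h}$.
\end{Definition}

Proposition \ref{prop:ind} and Theorem \ref{thm:clq} below give
\[
  \alpha(G_{d,h})\leq d^h+1\qquad\text{and}\qquad\omega(G_{d,h})\leq2^{d-2}.
\]
We first deduce the Ramsey bound from these two inequalities.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take $d=\lceil\log s\rceil+1$ and $h=\lfloor\log_d(t-2)\rfloor$. We have
  $3\leq d\leq\log t+2$, so $h\geq1$ once $t$ exceeds an absolute constant.
  These choices make $2^{d-2}<s$ and $d^h+1<t$. Hence $R(s,t)$ exceeds the order
  of $G_{d,h}$, which is at least $q^{d-1}$. As $d^{h+1}>t-2$,
  \[
    q^{d-1}=(d^h)^{(d-1)/\log d}
    >\left(\frac{t-2}{\log t+2}\right)^{(d-1)/\log d}.
  \]
  The base on the right is $t^{1-o(1)}$ and does not involve $s$.
\end{proof}

\begin{Remark}
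  The graph is called $TG^\prec_{d,h}$ in \cite{IM}. The choice of parameters,
  the triangular matrix in Proposition \ref{prop:ind}, Lemma \ref{lem:sums} and
  the layers in Theorem \ref{thm:clq} also come from there. We prove all of these
  steps, so that the note can be read on its own.
\end{Remark}

\section{Independence number}

Ihringer and Mattheus quote Smith's formula \cite{Smith} for the rank of the
point-hyperplane incidence matrix. Only the upper bound is needed, and it follows
from a standard expansion, also used in \cite{Verbeken}.

\begin{Proposition}\label{prop:ind}
  Independent sets of $G_{d,h}$ have at most $d^h+1$ vertices.
\end{Proposition}

\begin{proof}
  Given an independent set $\gen{x_1}\prec\dots\prec\gen{x_n}$, form the
  $n\times n$ matrix with entries $B_{jk}=1-\Tr(ax_j/x_k)^{q-1}$. It has ones on
  the diagonal and zeros above it, so its rank is $n$. Since
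  $q-1=1+2+\dots+2^{h-1}$ and squaring is additive,
  \[
    \Tr(z)^{q-1}=\prod_{b=0}^{h-1}\sum_{i=0}^{d-1}z^{2^bq^i}
  \]
  is a sum of $d^h$ powers $z^e$. Each matrix $((ax_j/x_k)^e)_{j,k}$ has rank
  one over $\Ff_{q^d}$, and so does the all-ones matrix. Thus $n\leq d^h+1$.
\end{proof}

\section{Clique number}

We begin with an arbitrary field $K$ and a nonempty finite set $Z$. Indices
$i,j$ run over $\{0,\ldots,d-1\}$. Suppose that constants $\lambda_i\in K$ and
functions $u_i,v_i\colon Z\to K$ satisfy
\begin{enumerate}
  \item[(a)] $u_iv_i=\lambda_i$ for every $i$;
  \item[(b)] $\sum_i u_i(x)v_i(y)=0$ for all $x,y\in Z$;
  \item[(c)] $\lambda_S:=\sum_{i\in S}\lambda_i\neq0$ whenever
    $\emptyset\neq S\subsetneq\{0,\ldots,d-1\}$.
\end{enumerate}
By (a) and (c), none of the functions has a zero. Let $U$ be the $K$-span of
the $u_i$, and $W$ that of the $v_i$.

A \textit{monomial of degree $k$} is a product $g=v_{i_1}\cdots v_{i_k}$, taken
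together with its list of indices; repetitions are allowed. Its \textit{span} is
\[
  L(g)=\gen{u_{i_1},\ldots,u_{i_k}}\subseteq U.
\]
If $i$ occurs in $g$, then deleting one occurrence gives a monomial $g/v_i$,
and by (a)
\begin{equation}\label{eq:cancel}
  u_i\,g=\lambda_i\,(g/v_i).
\end{equation}

The following lemma says that a span can be enlarged unless there is an obvious
obstruction.

\begin{Lemma}\label{lem:grow}
  Let $g$ be a monomial of degree $k\geq1$ with $\dim L(g)<k$ and $L(g)\neq U$.
  Then $g$ is a linear combination of monomials of degree $k$ whose spans
  strictly contain $L(g)$.
\end{Lemma}

\begin{proof}
  We use induction on $k$; for $k=1$ there is no such $g$. Write $L=L(g)$ and
  $S=\{j:u_j\in L\}$, so that $\lambda_S\neq0$ by (c). Among the indices of $g$
  choose a set $I$ such that $(u_i)_{i\in I}$ is a basis of $L$, and extend the
  coordinate functionals $c_i$ of this basis linearly to $U$.

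  For each $y\in Z$, condition (b) is the relation $\sum_jv_j(y)u_j=0$ in $U$.
  Applying $c_i$ to it gives two expressions for one function:
  \begin{equation}\label{eq:two}
    w_i:=\sum_{j\in S}c_i(u_j)\,v_j=-\sum_{j\notin S}c_i(u_j)\,v_j.
  \end{equation}
  The first shows that $\sum_{i\in I}u_iw_i=\sum_{j\in S}u_jv_j=\lambda_S$.
  Multiplying by $g$ and using \eqref{eq:cancel}, we get
  \[
    \lambda_S\,g=\sum_{i\in I}\lambda_i\,w_i\,(g/v_i).
  \]

  Fix $i\in I$ and let $H=\gen{u_j:j\in I\setminus\{i\}}$, a hyperplane of $L$.
  The span of $g/v_i$ is $L$ or $H$. In either case $g/v_i$ is a linear
  combination of monomials $f$ of degree $k-1$ with $L(f)\supsetneq H$:
  trivially in the first case, and by induction in the second, as $\dim H<k-1$.
  It remains to expand $w_if$ into monomials whose spans strictly contain $L$.
  \begin{itemize}
    \item If $L(f)\supseteq L$, use the second sum in \eqref{eq:two}. Each
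      $L(v_jf)$ contains $L$ and the element $u_j\notin L$.
    \item Otherwise $L(f)\cap L=H$, so $L(f)\not\subseteq L$. Use the first sum
      in \eqref{eq:two}. A nonzero coefficient has $u_j\in L\setminus H$, so
      $L(v_jf)$ contains $H+\gen{u_j}=L$ as well as $L(f)$. \qedhere
  \end{itemize}
\end{proof}

The size of $Z$ is now bounded by a dimension count.

\begin{Proposition}\label{prop:count}
  In addition to {\rm(a)--(c)}, assume that $u_0=1$ and that $v_1$ is injective.
  If $\dim U\leq r$ and $\dim W\leq d-r$, where $1\leq r\leq d-1$, then
  $|Z|\leq\binom{d-2}{r-1}$.
\end{Proposition}

\begin{proof}
  Let $P$ be the space of functions spanned by the monomials of degree $r-1$.
  It contains the constants, since $v_0=\lambda_0\neq0$.

  We claim that $P$ contains every monomial $g$ of degree $r$. If $L(g)\neq U$,
  then $\dim L(g)<r$ and Lemma \ref{lem:grow} applies. By using it repeatedly, we
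  may assume that $L(g)=U$. Then $1=u_0$ is a linear combination of those $u_i$
  for which $i$ occurs in $g$, and \eqref{eq:cancel} gives $g\in P$.

  Hence $v_1P\subseteq P$, and $P$ contains all polynomials in $v_1$. As $v_1$ is
  injective, Lagrange interpolation shows that $P$ contains every function
  $Z\to K$. On the other hand, each element of $P$ is a form of degree $r-1$ in
  $d-r$ fixed functions spanning $W$. Therefore
  \[
    |Z|=\dim P\leq\binom{(d-r)+(r-1)-1}{r-1}=\binom{d-2}{r-1}.\qedhere
  \]
\end{proof}

We return to the graph, with $K=\Ff_{q^d}$ and $\lambda_i=a^{q^i}$.

\begin{Lemma}\label{lem:sums}
  These $\lambda_i$ satisfy {\rm(c)}.
\end{Lemma}

\begin{proof}
  Read indices modulo $d$. A nonempty proper set $S$ has an element $j$ with
  $j-1\notin S$. Since $\lambda_i=\beta^{q^i}+\beta^{q^{i+1}}$, the coefficient
  of $\beta^{q^j}$ in $\lambda_S$, written in the normal basis, is $1$.
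\end{proof}

\begin{Theorem}\label{thm:clq}
  Cliques of $G_{d,h}$ have at most $2^{d-2}$ vertices.
\end{Theorem}

\begin{proof}
  Put $u_i(x)=x^{q^i-1}$ and $v_i(x)=\lambda_i/u_i(x)$. These values depend only
  on the point $\gen{x}$, and (a) holds. Also $u_0=1$, and $v_1$ is injective on
  points, because $x^{q-1}=y^{q-1}$ only if $x/y\in\Ff_q$. The vectors
  $u(x)=(u_i(x))_i$ and $v(y)=(v_i(y))_i$ in $K^d$ have dot product
  \[
    u(x)\cdot v(y)=(y/x)\,\Tr(ax/y).
  \]

  Take a clique $\gen{x_1}\prec\dots\prec\gen{x_n}$, and let $R_k$ be the
  $K$-span of $u(x_1),\ldots,u(x_k)$. Adjacency and $\Tr(a)=0$ give
  $v(x_k)\in R_k^\perp$. As $u(x_k)$ and $v(x_k)$ are nonzero,
  $1\leq\dim R_k\leq d-1$.

  Consider a nonempty \textit{layer} $Z=\{\gen{x_k}:\dim R_k=r\}$. The spaces
  $R_k$ are nested, so they equal a single space $R$ throughout the layer. Thus
  $u(x)\in R$ and $v(x)\in R^\perp$ for all $\gen{x}\in Z$. This gives (b) for
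  the restrictions of the $u_i$ and $v_i$ to $Z$. Since row rank equals column
  rank, it also gives $\dim U\leq r$ and $\dim W\leq\dim R^\perp=d-r$.
  By Lemma \ref{lem:sums}, Proposition \ref{prop:count} applies to each such
  layer, and
  \[
    n\leq\sum_{r=1}^{d-1}\binom{d-2}{r-1}=2^{d-2}.\qedhere
  \]
\end{proof}

\section{Conclusion}

The proof recovers the clique and independence bounds of \cite{IM} for every
$d\geq3$ and $h\geq1$; it does not improve them. Characteristic two is needed
only to make the independence number small, as Lemma \ref{lem:grow} and
Proposition \ref{prop:count} hold over every field.

Verbeken's graphs \cite{Verbeken} use the same rank argument and have clique
number only linear in $d$, but they require $q$ to be very large in terms of $d$.
Can an interpolation argument like the one above give a direct family with
$q^{\Omega(d)}$ vertices, independence number $d^{O(h)}$ and clique number
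$2^{o(d)}$, uniformly in $q=2^h$? This would improve Theorem \ref{thm:main} on
the diagonal.

\end{document}
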